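\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{defn*}{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\SL}{\mathrm{SL}}

\title[Intermediate subalgebras without rigidity]{Intermediate subalgebras of $C^*$-simple group actions without rigidity}
\author{Claude}
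\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Amrutam proved that if $\Gamma$ has the approximation property and a plump subgroup of $\Gamma$ acts trivially on $\cA$, then all $C^*$-algebras between $C^*_\lambda(\Gamma)$ and $\cA\rtimes_r\Gamma$ are crossed products. We replace the hypothesis on the kernel by non-decay conditions. For an action of a hyperbolic group with trivial amenable radical on a compact space, it is enough that no factor has a non-trivial asymptotic random pair of points, and we prove a partial converse. The method also applies to Zariski dense groups acting on tori and on compact homogeneous spaces, including mixing actions.
\end{abstract}

\maketitle

\section{Introduction and Statement of the main result}

Let a discrete group $\Gamma$ act on a unital $C^*$-algebra $\cA$, and let $\bE:\cA\rtimes_r\Gamma\to\cA$ be the canonical conditional expectation. A $C^*$-algebra $\cB$ is \emph{intermediate} if $C^*_\lambda(\Gamma)\subseteq\cB\subseteq\cA\rtimes_r\Gamma$. Following \cite{AGG}, the action is \emph{reflecting} if each intermediate algebra equals $\cA_1\rtimes_r\Gamma$ for a unital $\Gamma$-$C^*$-subalgebra $\cA_1\subseteq\cA$. Amrutam \cite[Theorem 1.1]{A} showed that this holds when $\Gamma$ has the approximation property (AP) and a plump subgroup acts trivially. We prove it under conditions which do not ask any non-trivial element of $\Gamma$ to act trivially, or even nearly so.

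Write $g^s=sgs^{-1}$. For an element $w$ of the free product $\Gamma^{*k}$ of $k$ copies of $\Gamma$, let $w(s_1,\dots,s_k)\in\Gamma$ be its image under the homomorphism given by $g\mapsto g^{s_j}$ on the $j$-th copy.

\begin{defn*}
A set $S\subseteq\Gamma$ is \emph{freely plump} if there is a net $(\mu_\alpha)$ of finitely supported probability measures on $S$ such that
\begin{equation}\label{free}
\lim_\alpha\left\|\int\lambda_{w(s_1,\dots,s_k)}\,d\mu_\alpha(s_1)\cdots d\mu_\alpha(s_k)\right\|=0
\end{equation}
for all $k\ge1$ and all $w\in\Gamma^{*k}\setminus\{e\}$. It is \emph{plump} if this is only required for $k=1$. A function $c:\Gamma\to\mathbb C$ is \emph{(freely) plump} if $\{s:|c(s)|\ge\delta\}$ is (freely) plump for some $\delta>0$.
\end{defn*}

Plump subgroups were introduced in \cite{A}, and plump sets in \cite{AGG}. A \emph{matrix coefficient} of the action is a function $s\mapsto\omega(s\cdot a)$ with $a\in\cA$ and $\omega\in\cA^*$. If $\cA=C(X)$, a \emph{separation function} is a function
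\[
s\longmapsto\int_{X\times X}|f(s^{-1}x)-f(s^{-1}y)|^2\,d\nu(x,y),
\]
where $f\in C(X)$ and $\nu\in\mathrm{Prob}(X\times X)$. It measures how well $f$ tells apart the two points of a random pair after they have been moved by $s^{-1}$.

\begin{theorem}\label{main}
Let $\Gamma$ be a discrete group and $\cA$ a unital $\Gamma$-$C^*$-algebra. Assume one of the following.
\begin{enumerate}
\item[(a)] Every non-zero matrix coefficient is plump.
\item[(b)] $\cA=C(X)$, and every non-zero separation function is freely plump.
\end{enumerate}
Then $\bE(\cB)\subseteq\cB$ for every intermediate $C^*$-algebra $\cB$. If $\Gamma$ has the AP, the action is reflecting.
\end{theorem}

If a plump subgroup acts trivially, then matrix coefficients are constant on its left cosets, so (a) contains Amrutam's theorem. The substantial part is (b). It allows matrix coefficients to vanish at infinity, and then averaging conjugates of $b$ need not recover $\bE(b)$.

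For hyperbolic groups the word ``freely'' can be dropped, and the resulting condition has a partial converse.

\begin{theorem}\label{hyp}
Let $\Gamma\neq\{e\}$ be a hyperbolic group with trivial amenable radical, acting on a compact Hausdorff space $X$.
\begin{enumerate}
\item If every non-zero separation function of $X$ is plump, then $\Gamma\curvearrowright X$ is reflecting.
\item If all the diagonal actions $\Gamma\curvearrowright X^k$, $k\geq 1$, are reflecting, then every non-zero separation function of every $X^k$ with $\nu$ purely atomic is plump. If $X$ is metrizable and tame, this holds for all $\nu$.
\end{enumerate}
\end{theorem}

When $\Gamma$ is also torsion-free, a function is plump exactly when it does not tend to $0$ outside finite unions of cosets of cyclic subgroups (Remark \ref{cosets}). In the appendix we combine Theorem \ref{main}(b) with a theorem of Benoist and Quint to obtain the following.

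\begin{theorem}\label{homog}
Let $\Gamma\le\SL_d(\bR)$, $d\ge2$, be finitely generated and Zariski dense, with $-I\notin\Gamma$. Let $X=\SL_d(\bR)/\Lambda$ for a cocompact lattice $\Lambda$, or let $\Gamma\le\SL_d(\bZ)$ and $X=\mathbb T^d$. Then $\bE(\cB)\subseteq\cB$ for every intermediate $C^*$-algebra $\cB$. If $\Gamma$ has the AP, for instance if it is free, the action is reflecting.
\end{theorem}

The closest earlier extensions of \cite{A} assume \emph{rigidity}: a net of non-trivial elements converges to the identity of $\cA$ in the point-norm topology. Amrutam, Glasner and Glasner \cite{AGG} proved $\bE(\cB)\subseteq\cB$ for $\cA=C(X)$ when the sets $\{s:\|s\cdot a-a\|<\epsilon\}$ are plump, and applied this to rigid actions of convergence groups and of lattices in $\SL_d(\bR)$. Amrutam, Klisse and Pagliero \cite{AKP} treat arbitrary $\cA$ when a net witnessing inner $C^*$-selflessness of $\Gamma$ is rigid; their theorem also covers invariant subalgebras, which we do not consider. Both hypotheses imply (a). In contrast, for discrete $\Gamma$ the actions in Theorem \ref{homog} are faithful and not rigid, and those on $\SL_d(\bR)/\Lambda$ are mixing. Related results have been obtained by Suzuki \cite{Suz20} for extensions of free actions, by Houdayer and Le Bars \cite{HL} for boundaries of lattices in products of rank-one groups, and by Chifan and Flood \cite{CF} for von Neumann algebras of weakly compact actions.

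We do not obtain a characterization of all reflecting actions. In particular, we leave open whether ``freely'' can be omitted from Theorem \ref{main}(b) for every group, and whether non-atomic measures are needed in Theorem \ref{hyp}(1).

\section{Proof of Main Theorem}

Put $\fA=\cA\rtimes_r\Gamma$; see \cite{BO} for background. For $z\in\fA$ write $z_s=\lambda_sz\lambda_s^*$ and $\hat z(g)=\bE(z\lambda_g^*)$. We also write $g^{-s}=(g^s)^{-1}$. Fix an intermediate algebra $\cB$.

If $\Gamma$ has the AP and all $\hat z(g)$ lie in a $\Gamma$-$C^*$-subalgebra $\cA_1$, then $z\in\cA_1\rtimes_r\Gamma$ by \cite[Proposition 3.4]{Suz17}. So the last assertion of Theorem \ref{main} follows from the first, with $\cA_1=\bE(\cB)=\cB\cap\cA$.

Taking pointwise norms of vectors in $\ell^2(\Gamma,\mathcal H)$ gives the standard inequality (compare \cite[Lemma 2.1]{AK})
\begin{equation}\label{dom}
\Big\|\sum_ia_i\lambda_{g_i}\Big\|\le\Big\|\sum_i\|a_i\|\lambda_{g_i}\Big\|\qquad(a_i\in\cA,\ g_i\in\Gamma).
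\end{equation}
Approximating $z-\bE(z)$ by finite sums, we deduce the following. If $S$ is plump, $z\in\fA$ and $\epsilon>0$, then there is a finitely supported probability measure $\mu$ on $S$ with
\begin{equation}\label{signs}
\Big\|\int\sigma(s)\big(z-\bE(z)\big)_s\,d\mu(s)\Big\|<\epsilon\quad\text{for all }\sigma:S\to\mathbb T.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main} under \textup{(a)}]
Suppose that $b\in\cB$ and $\bE(b)\notin\cB$. Choose $\omega\in\fA^*$ of norm one which vanishes on $\cB$ but not at $\bE(b)$. The matrix coefficient $c(s)=\omega(\bE(b)_s)$ is non-zero, so $|c|\ge\delta>0$ on a plump set. Apply \eqref{signs} with $z=b$, $\epsilon=\delta$ and $\sigma=\bar c/|c|$. Since $\omega(b_s)=0$ for all $s$, we get $\int|c|\,d\mu<\delta$, a contradiction.
\end{proof}

For the rest of this section $\cA=C(X)$, so $a_s(x)=a(s^{-1}x)$. For a finitely supported probability measure $\mu$ on $\Gamma$ and a function $y:\Gamma\to\fA$, define the seminorm
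\[
\|y(s)\|_\mu=\max\left\{\Big\|\int y(s)y(s)^*d\mu(s)\Big\|^{1/2},\ \Big\|\int y(s)^*y(s)\,d\mu(s)\Big\|^{1/2}\right\}.
\]
It is at most $\sup_s\|y(s)\|$, and the Cauchy--Schwarz inequality gives
\begin{equation}\label{CS}
\Big\|\int y(s)\,z\,y'(s)\,d\mu(s)\Big\|\le\|y(s)\|_\mu\,\|z\|\,\|y'(s)\|_\mu .
\end{equation}

The key step says that generic translates of $\bE(b)$ are close to $\cB$. It needs no hypothesis on the action.

\begin{prop}\label{key}
Let $b\in\cB$ with $0\le b\le1$, let $f=\bE(b)$, and let $(\mu_\alpha)$ satisfy \eqref{free} for all $k$ and all $w\ne e$. Then
\[
\lim_\alpha\ \inf_{y:\Gamma\to\cB}\|y(s)-f_s\|_{\mu_\alpha}=0 .
\]
\end{prop}

The proof uses two familiar ideas: crossing pairings of free elements do not contribute to moments, and a positive kernel can be rescaled to a Markov kernel as in Sinkhorn's theorem \cite{Si}. We write $\mu$ for $\mu_\alpha$ and suppress $\alpha$ from objects depending on it. Limits are taken in $\alpha$.

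Fix $n\ge1$ and a finite symmetric set $F\subseteq\Gamma\setminus\{e\}$. Let $\beta$ run through the list
\[
1,\quad b,\quad\lambda_g\ (g\in F)
\]
of $q=|F|+2$ contractions in $\cB$. Define $T:\fA\to\fA$ by
\[
T(z)=\sum_{\beta_1,\dots,\beta_n}\int(\beta_1)_{s_1}\cdots(\beta_n)_{s_n}\,z\,(\beta_1)_{s_1}^*\cdots(\beta_n)_{s_n}^*\,d\mu(s_1)\cdots d\mu(s_n).
\]
The indices occur in the \emph{same} order on both sides of $z$. Clearly $T(\cB)\subseteq\cB$ and $\|T\|\le q^n$. Put
\[
\kappa(x,y)=1+\int f_s(x)f_s(y)\,d\mu(s),\qquad M(z)=z+\int f_szf_s\,d\mu(s).
\]
Then $1\le\kappa\le2$, and $M$ multiplies $a\lambda_h$ on the left by the function $x\mapsto\kappa(x,h^{-1}x)$. Next, let $r_g=\sum_\beta|\hat\beta(g)|^2$. The series $\sum_gr_g=\sum_\beta\bE(\beta\beta^*)$ converges uniformly, its sum is at most $q$, and $r_g\ge1$ for $g\in F$. Define a positive operator $P$ on $C(X)$ by
\begin{multline*}
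P(a)(x)=\kappa(x,x)^na(x)\\
+n\sum_{g\ne e}\int r_g(s^{-1}x)\,\kappa(x,g^{-s}x)^{n-1}a(g^{-s}x)\,d\mu(s).
\end{multline*}

\begin{lemma}\label{cross}
\leavevmode
\begin{enumerate}
\item $\|T(a)-P(a)\|\to0$, uniformly for $a$ in the unit ball of $C(X)$.
\item If $z\in\fA$, $\bE(z)=0$, and $u=(u_\alpha)$ is a bounded net in $C(X)$, then $\|T(z_su)-M^n(z_s)u\|_\mu\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Replace $b$ in the definitions by a finite sum $b'=\sum_g a_g\lambda_g$ with $\bE(b')=f$ and $\|b-b'\|\le\eta\le1$. This changes $T$ and $P$ by $O(\eta)$, uniformly in $\alpha$. For $P$, this follows from the Cauchy--Schwarz estimate $\sum_g\big||\hat b(g)|^2-|a_g|^2\big|\le3\eta$. Also $\|M^n\|\le2^n$. So we may assume that $b$ is a finite sum and, in (2), that $z=a\lambda_h$ with $h\ne e$.

In both parts, $T$ is then applied to an element $a'\lambda_{h^s}$ with $a'\in C(X)$ uniformly bounded, where $h=e$ in (1). Expand each $\beta_j$ in its Fourier series. We obtain a fixed finite number of terms of the form
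\begin{equation}\label{term}
y(s)=\int a(s,s_1,\dots,s_n)\,\lambda_{w(s,s_1,\dots,s_n)}\,d\mu(s_1)\cdots d\mu(s_n),
\end{equation}
with uniformly bounded coefficients in $C(X)$. Here
\[
w=g_1\cdots g_n\,h\,k_1^{-1}\cdots k_n^{-1}\in\Gamma_0*\Gamma_1*\cdots*\Gamma_n,
\]
the $\Gamma_j$ are copies of $\Gamma$, $h\in\Gamma_0$, and $g_j,k_j\in\Gamma_j$.

Suppose that $w\notin\Gamma_0$. Let $w'$ be obtained from $w$ by replacing $\Gamma_1,\dots,\Gamma_n$ with $n$ new copies of $\Gamma$. Then $w\ne w'$ in $\Gamma^{*(2n+1)}$. By \eqref{dom}, the norms of $\int yy^*d\mu$ and $\int y^*y\,d\mu$ are bounded by a constant times the norms in \eqref{free} for the words $ww'^{-1}$ and $w^{-1}w'$. Hence $\|y(s)\|_\mu\to0$, uniformly in the coefficients. In (1) the term \eqref{term} does not depend on $s$, so this is convergence in norm.

It remains to add up the terms with $w\in\Gamma_0$. Those in which all $g_j$ and $k_j$ are trivial sum to $M^n(a'\lambda_{h^s})$. If $h\ne e$ there are no others, which proves (2).

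If $h=e$, then $w\in\Gamma_0$ means that $g_1\cdots g_n=k_n\cdots k_1$. After trivial letters are deleted, both sides are reduced words, one with increasing and one with decreasing indices. So they have length at most one. The only further possibility is thus $g_i=k_i=g\ne e$ for one $i$, with all other letters trivial. In such a term, $\beta_i$ contributes $\hat\beta_i(g)_{s_i}\lambda_{g^{s_i}}$ on the left of $a'$ and its adjoint on the right. For each $j\ne i$, exactly one of the two factors $\hat\beta_j(e)_{s_j}$ stands between $\lambda_{g^{s_i}}$ and $\lambda_{g^{s_i}}^*$. Summing over $\beta_j$ and integrating over $s_j$ therefore produces the factor $\kappa(x,g^{-s_i}x)$. Summing over $\beta_i$, $g$ and $i$ and integrating over $s_i$ gives the second summand of $P(a')$.
\end{proof}

Let $\cC$ be the set of bounded nets $(a_\alpha)$ in $C(X)$ with $\operatorname{dist}(a_\alpha,\cB)\to0$. It is a commutative unital $C^*$-algebra in the supremum norm. By Lemma \ref{cross}(1), $P=(P_\alpha)$ maps $\cC$ into $\cC$.

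\begin{lemma}\label{scale}
There is a positive invertible $u\in\cC$ with $1\le uP(u)\le2$.
\end{lemma}

\begin{proof}
For self-adjoint $a\in\cC$ we have $P(e^a)\ge e^a$, so $J(a)=\log P(e^a)$ lies in $\cC$ and $J(a)\ge a$. The map $J$ preserves order and commutes with adding constants, so it is $1$-Lipschitz. For $0<t<1$, the contraction $-tJ$ has a fixed point $a$. From $a=-tJ(a)\le-ta$ we get $a\le0$, whence $0\le J(a)\le\|J(0)\|$. Therefore
\[
0\le a+J(a)=(1-t)J(a)\le(1-t)\|J(0)\|.
\]
Take $t$ close to $1$ and $u=e^a$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Let $0<\epsilon<1$ and $z=b-f$. Choose the symmetric set $F$, and $z'=\sum_{g\in F}a_g\lambda_g$, so that $\|z-z'\|<\epsilon$. Let $n$ be arbitrary, take $u$ from Lemma \ref{scale}, and put $v=P(u)^{-1}\in\cC$. Then
\begin{equation}\label{uv}
v\le u\le2v,\qquad u(x)^2\kappa(x,x)^n\le u(x)P(u)(x)\le2 .
\end{equation}
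Since $u,v\in\cC$, the elements $vT(b_su)$ have distance tending to $0$ from $\cB$, uniformly in $s$. Define $Q(a)=vP(ua)$ on $C(X)$ and $\Phi=vM^n(\,\cdot\,)u$ on $\fA$. By Lemma \ref{cross},
\[
\|vT(b_su)-Q(f_s)-\Phi(z_s)\|_\mu\to0 .
\]
So it suffices to bound $\|Q(f_s)-f_s\|_\mu$ and $\|\Phi(z_s)\|_\mu$.

Put
\[
D(x,y)=\int|f_s(x)-f_s(y)|^2d\mu(s),\qquad\varphi(x,y)=v(x)\kappa(x,y)^nu(y).
\]
We have $0\le D\le1$. The Cauchy--Schwarz inequality in $L^2(\mu)$ gives $\kappa(x,x)\kappa(y,y)-\kappa(x,y)^2\ge D(x,y)$. Together with $\kappa\le2$ and \eqref{uv}, this yields
\begin{equation}\label{phi}
0\le\varphi(x,y)\le2\big(1-D(x,y)/4\big)^{n/2},\qquad\varphi(x,y)\le2\varphi(y,x).
\end{equation}
The operator $Q$ is positive, $Q(1)=1$, and
\begin{multline}\label{Q}
Q(a)(x)=\varphi(x,x)a(x)\\
+n\sum_{g\ne e}\int r_g(s^{-1}x)\frac{\varphi(x,g^{-s}x)}{\kappa(x,g^{-s}x)}\,a(g^{-s}x)\,d\mu(s).
\end{multline}
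Thus $a\mapsto Q(a)(x)$ is a probability measure $Q_x$. By \eqref{phi} and \eqref{Q}, it gives mass at most $2nq(1-\epsilon^2/4)^{n/2}$ to $\{y:D(x,y)\ge\epsilon^2\}$. By Jensen's inequality,
\begin{equation}\label{first}
\|Q(f_s)-f_s\|_\mu^2\le\sup_x\int D(x,y)\,dQ_x(y)\le\epsilon^2+2nq(1-\epsilon^2/4)^{n/2}.
\end{equation}

Now consider $\Phi$. We can write $M^n=\sum_im_i(\,\cdot\,)m_i$ with finitely many real $m_i\in C(X)$ satisfying $\sum_im_i(x)^2=\kappa(x,x)^n$. So \eqref{uv} and the Cauchy--Schwarz inequality give $\|\Phi\|\le2$.

Let $g\in F$. Since $r_g\ge1$ and $\kappa\le2$, taking $a=1$ in \eqref{Q} shows that
\[
\int\varphi(x,g^{-s}x)\,d\mu(s)\le2/n\qquad(x\in X).
\]
As $F$ is symmetric, \eqref{phi} then gives
\[
\int\varphi(x,g^{-s}x)^2d\mu(s)\le4/n,\qquad\int\varphi(g^sx,x)^2d\mu(s)\le8/n .
\]
The map $\Phi$ multiplies $(a_g)_s\lambda_{g^s}$ on the left by $x\mapsto\varphi(x,g^{-s}x)$. The two bounds therefore imply $\|\Phi((a_g\lambda_g)_s)\|_\mu\le\|a_g\|\sqrt{8/n}$. Hence
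\begin{equation}\label{second}
\|\Phi(z_s)\|_\mu\le2\epsilon+\sqrt{8/n}\,\sum_{g\in F}\|a_g\| .
\end{equation}
Neither $q$ nor the $a_g$ depend on $n$. Letting $n\to\infty$ in \eqref{first} and \eqref{second}, we see that the upper limit of the infimum in the proposition is at most $3\epsilon$.
\end{proof}

We now pass to the bidual, and view $C(X)^{**}$ and $\cB^{**}$ as weak$^*$-closed subalgebras of $\fA^{**}$.

\begin{lemma}\label{theta}
Assume \textup{(b)}. There is a unital completely positive map $\Theta:\fA\to\fA^{**}$ which is the identity on $C(X)$, maps $\cB$ into $\cB^{**}$, and has range commuting with $\bE(\cB)$.
\end{lemma}

\begin{proof}
Let $\cS$ be the set of unital completely positive maps $\Theta:\fA\to\fA^{**}$ with $\Theta(\cB)\subseteq\cB^{**}$ and
\[
\Theta(a\lambda_h)=\theta_ha\lambda_h\qquad(a\in C(X),\ h\in\Gamma)
\]
for some $\theta_h\in C(X)^{**}$ with $0\le\theta_h\le1$ and $\theta_e=1$. This set contains the inclusion map and is compact in the point-weak$^*$ topology. Composing normal extensions makes it a semigroup, in which the symbols $(\theta_h)$ multiply. By compactness there is $\Theta\in\cS$ whose symbol is dominated by all the others. For $\Theta'\in\cS$ we get $\theta_h\le\theta_h\theta_h'$, and so
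\begin{equation}\label{minimal}
\theta_h(1-\theta_h')=0\qquad(h\in\Gamma).
\end{equation}

Let $f=\bE(b)$ with $b\in\cB$ and $0\le b\le1$. Such elements span $\bE(\cB)$, so it is enough to prove that $\theta_h(f-f_h)=0$ for all $h$. Suppose that this fails for some $h$. Then there is a normal state $\rho$ on $C(X)^{**}$ of the form $\rho_0(\theta_h\,\cdot\,)$, with $\rho_0$ positive and normal, such that $\rho((f-f_h)^2)>0$. View $\rho$ as a probability measure on $X$, and let $\nu$ be its image under $x\mapsto(x,h^{-1}x)$. The separation function of $f$ and $\nu$ is non-zero at $e$. By (b), it is at least some $\delta>0$ on the supports of a net $(\mu_\alpha)$ satisfying \eqref{free}.

Define $L_\alpha(z)=\int[f_s,[f_s,z]]\,d\mu_\alpha(s)$. The map $e^{-L_\alpha}$ is unital and completely positive, being a product of commuting Gaussian averages of the automorphisms $\operatorname{Ad}e^{itf_s}$, $t\in\bR$. It multiplies $a\lambda_g$ by $e^{-d_{\alpha,g}}$, where
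\[
d_{\alpha,g}(x)=\int|f_s(x)-f_s(g^{-1}x)|^2d\mu_\alpha(s)\in[0,1].
\]
By Proposition \ref{key}, choose $y_\alpha:\Gamma\to\cB$ with $\|y_\alpha(s)-f_s\|_{\mu_\alpha}\to0$. Define $L'_\alpha$ like $L_\alpha$, with $y_\alpha(s)$ in place of $f_s$. Then $L'_\alpha(\cB)\subseteq\cB$, and $\|L_\alpha-L'_\alpha\|\to0$ by \eqref{CS}. Since $\|L_\alpha\|\le4$, also $\|e^{-L_\alpha}-e^{-L'_\alpha}\|\to0$.

Consequently, a point-weak$^*$ cluster point $\Theta'$ of $(e^{-L_\alpha})$ belongs to $\cS$. As $1-e^{-t}\ge t/2$ on $[0,1]$ and $\rho(d_{\alpha,h})\ge\delta$, we get $\rho(1-\theta_h')\ge\delta/2$. This contradicts \eqref{minimal}.
\end{proof}

We finish with a two-point Stone--Weierstrass argument of the kind used by Kaplansky \cite{Ka}.

\begin{proof}[Proof of Theorem \ref{main} under \textup{(b)}]
Let $C(Y)\subseteq C(X)$ be the $C^*$-algebra generated by $\bE(\cB)$; it is $\Gamma$-invariant. Let $\cD$ be the algebra of elements of $\cB^{**}$ commuting with $C(Y)$, so that $\Theta(\cB)\subseteq\cD$. For an open or closed set $U\subseteq Y$, the projection $1_U\in C(Y)^{**}$ commutes with $\cD$. We say that $z\in\cD$ equals the scalar $t$ on $U$ if $z1_U=t1_U$.

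Let $y\ne y'$ in $Y$. Choose a self-adjoint $b\in\cB$ such that $f=\bE(b)$ separates them. Applying (b) to a point mass, we find $\delta>0$ and a plump set on which $|f_s(y)-f_s(y')|\ge\delta$. Use \eqref{signs}, with $\sigma(s)$ the sign of $f_s(y)-f_s(y')$. This gives self-adjoint elements
\[
b'=\int\sigma(s)b_s\,d\mu(s)\in\cB,\qquad f'=\int\sigma(s)f_s\,d\mu(s)\in C(Y)
\]
with $\|b'-f'\|<\delta/4$ and $f'(y)-f'(y')\ge\delta$. Hence $\|\Theta(b')-f'\|<\delta/4$. For small open neighbourhoods $U\ni y$ and $U'\ni y'$, the compressions of $\Theta(b')$ by $1_U$ and by $1_{U'}$ therefore have disjoint spectra. So a continuous function of $\Theta(b')$ gives an element $z_{y,y'}\in\cD$ equal to $1$ near $y$ and to $0$ near $y'$.

Let $K,K'\subseteq Y$ be disjoint closed sets. For $y\in K$, by compactness, a finite product $z_y$ of elements $z_{y,y'}$ equals $1$ near $y$ and $0$ on $K'$. For suitable $y_1,\dots,y_l\in K$, the element $z=1-\prod_i(1-z_{y_i})$ equals $1$ on $K$ and $0$ on $K'$. Replacing $z$ by $\min(z^*z,1)$, we may assume that $0\le z\le1$.

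Now let $a\in C(Y)$ with $0\le a\le1$, and let $N\ge1$. For $1\le j\le N$ choose $z_j\in\cD$ with $0\le z_j\le1$, equal to $1$ on $\{a\ge j/N\}$ and to $0$ on $\{a\le(j-1)/N\}$. Then $\|a-\frac1N\sum_jz_j\|\le1/N$. Thus $a\in\cB^{**}\cap\fA=\cB$, and so $\bE(\cB)\subseteq C(Y)\subseteq\cB$.
\end{proof}

\section{Examples}

In this section we give a criterion for a set to be freely plump and apply it to hyperbolic groups. Note that left and right translates of a plump set are plump.

\subsection{Freely Plump Sets}
The following is a version of the estimate of Powers \cite{P}.

\begin{lemma}\label{pingpong}
Let $\Gamma$ act on a non-empty set $\Omega$, and let $S\subseteq\Gamma$ and $d\ge1$. Suppose that for every finite $F\subseteq\Gamma\setminus\{e\}$ and every $N$ there are $s_1,\dots,s_N\in S$ and sets $U_j\subseteq R_j\subseteq\Omega$ such that
\begin{enumerate}
\item $g^{s_j}(\Omega\setminus R_j)\subseteq U_j$ for all $g\in F$ and all $j$;
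\item $U_j\cap R_i=\emptyset$ for $i\ne j$;
\item each point of $\Omega$ lies in at most $d$ of the sets $R_j$.
\end{enumerate}
Then $S$ is freely plump.
\end{lemma}

\begin{proof}
Fix $o\in\Omega$, and let $p_j$ be the projection of $\ell^2(\Gamma)$ onto $\ell^2(\{t:to\in R_j\})$. Then $\sum_jp_j\le d$. Let $w\in\Gamma^{*k}$ be a non-trivial reduced word with letters in $F$, which begins in the $l$-th copy of $\Gamma$ and ends in the $l'$-th. If $j_1,\dots,j_k$ are distinct, then $t=w(s_{j_1},\dots,s_{j_k})$ maps $\Omega\setminus R_{j_{l'}}$ into $R_{j_l}$, by (1) and (2). Hence
\[
\lambda_t=p_{j_l}\lambda_t+(1-p_{j_l})\lambda_tp_{j_{l'}} .
\]
By the Cauchy--Schwarz inequality, the average of either summand over $(j_1,\dots,j_k)$ has norm at most $\sqrt{d/N}$. The proportion of tuples with a repeated index is at most $k^2/N$. So for $\mu=\frac1N\sum_j\delta_{s_j}$, the norm in \eqref{free} is at most $2\sqrt{d/N}+k^2/N$.
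\end{proof}

\subsection{Hyperbolic Groups}
Let $\Gamma$ be as in Theorem \ref{hyp}. It is i.c.c., and it has the AP \cite{Oz}. We use standard facts about the Gromov boundary; see for example \cite{Bow}. The action on $\partial\Gamma$ is minimal, proximal and topologically free, and its stabilizers are amenable. If $t_i\to x\in\partial\Gamma$ and $t_i^{-1}\to y\in\partial\Gamma$, then $t_i$ converges to the constant map $x$ uniformly on compact subsets of $\partial\Gamma\setminus\{y\}$.

For $g\ne e$ and $x,y\in\partial\Gamma$, put $Z(g,x,y)=\{s\in\Gamma:g^sx=y\}$.

\begin{prop}\label{equiv}
For $S\subseteq\Gamma$, the following are equivalent.
\begin{enumerate}
\item $S$ is plump.
\item $S$ is not covered by finitely many of the sets $Z(g,x,y)$.
\item $S$ is freely plump.
\end{enumerate}
\end{prop}

\begin{proof}
Clearly (3) implies (1). Since stabilizers are amenable, the permutation representation on $\ell^2(\partial\Gamma)$ is weakly contained in $\lambda$. Hence $\mu(Z(g,x,y))\le\|\int\lambda_{g^s}\,d\mu(s)\|$ for every probability measure $\mu$ on $\Gamma$, and (1) implies (2).

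Assume (2), and take an ultrafilter $\cU$ containing $S$ and none of the sets $Z(g,x,y)$. For $g\ne e$, the map $s\mapsto g^s$ is not constant on any member of $\cU$, so it converges along $\cU$ to a point $x_g\in\partial\Gamma$. Let $F\subseteq\Gamma\setminus\{e\}$ be finite and symmetric. Define the finite sets
\[
K_0=\{x_g:g\in F\},\qquad K=K_0\cup\{\textstyle\lim_\cU g^sx:g\in F,\ x\in K_0\}.
\]
For $g\in F$ and $x\notin K_0$ we have $\lim_\cU g^sx=x_g$. So $\lim_\cU g^sx\in K$ for every $x$.

Let $V$ be an open set containing $K$. By the choice of $\cU$, there is $s\in S$ such that
\[
g^s(\partial\Gamma\setminus V)\subseteq V,\qquad g^sK\subseteq V\setminus K\qquad(g\in F).
\]
Choose an open set $V'$ with $K\subseteq V'\subseteq V$ and $g^sV'\subseteq V\setminus V'$ for all $g\in F$. As $F$ is symmetric, $g^s$ sends no point outside $V$ into $V'$. Thus $U=V\setminus V'$ satisfies $g^s(\partial\Gamma\setminus U)\subseteq U$ for all $g\in F$.

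Repeating the construction with $V'$ in place of $V$ gives elements $s_1,\dots,s_N\in S$ and pairwise disjoint sets $U_1,\dots,U_N$. Lemma \ref{pingpong} applies with $R_j=U_j$ and $d=1$.
\end{proof}

\begin{remark}\label{cosets}
Suppose that $\Gamma$ is torsion-free. The elements sending $x$ to $y$ form a set with at most one element, or a coset $k\langle t\rangle$ with $t\neq e$. No element of $\Gamma$ sends one fixed point of $t$ to the other, so the stable translation length of $kt^n$ tends to infinity with $|n|$. The coset therefore contains only finitely many conjugates of $g$. Hence $Z(g,x,y)$ is a finite union of cosets of the centralizer of $g$, which is cyclic. Conversely, $s\langle g\rangle\subseteq Z(g,x,g^sx)$. So a set is plump if and only if it is not covered by finitely many cosets of cyclic subgroups.
\end{remark}

\begin{lemma}\label{filter}
Let $\mathcal F$ be a conjugation invariant filter base consisting of infinite subsets of $\Gamma$. Then every member of $\mathcal F$ is plump.
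\end{lemma}

\begin{proof}
The non-principal ultrafilters containing $\mathcal F$ form a non-empty compact set which is invariant under conjugation. Its image under $\cU\mapsto(\lim_\cU s,\lim_\cU s^{-1})$ is a closed invariant subset of $\partial\Gamma\times\partial\Gamma$. By proximality and minimality, the image contains the diagonal. So one of these ultrafilters satisfies $\lim_\cU s=\lim_\cU s^{-1}=\xi$, where $\xi$ has trivial stabilizer.

Suppose that $Z(g,x,y)\in\cU$. If $\xi\notin\{x,y\}$, passing to the limit in $gs^{-1}x=s^{-1}y$ gives $g\xi=\xi$, which is impossible. If $\xi\in\{x,y\}$, only one $h\in\Gamma$ sends $x$ to $y$, so $sg=hs$ on $Z(g,x,y)$. In the limit $\xi=h\xi$, so $h=e$ and $g=e$, again impossible. Now apply Proposition \ref{equiv}.
\end{proof}

In particular, rigidity in the weak topology is enough for hypothesis (a).

\begin{cor}\label{weak}
Let $\cA$ be a unital $\Gamma$-$C^*$-algebra. Suppose that there is a net $(t_i)$ in $\Gamma\setminus\{e\}$ with $t_i\cdot a\to a$ weakly for every $a\in\cA$. Then every non-zero matrix coefficient is plump, and the action is reflecting.
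\end{cor}

\begin{proof}
Consider the sets $\{s:\max_j|c_j(s)-c_j(e)|<\epsilon\}$, where $c_1,\dots,c_l$ are matrix coefficients and $\epsilon>0$. They form a conjugation invariant filter base, and each contains $t_i$ eventually. If one of them were finite, a subnet of $(t_i)$ would be constant. The kernel of the action, which lies in all these sets, would then be a non-trivial finite normal subgroup. So they are infinite, and hence plump by Lemma \ref{filter}. A non-zero matrix coefficient is bounded away from $0$ on a translate of one of them. Theorem \ref{main}(a) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hyp}]
Part (1) follows from Theorem \ref{main}(b) and Proposition \ref{equiv}.

For (2), we first show that $N(x,O)=\{s:s^{-1}x\in O\}$ is infinite for every $x\in X^k$ and every neighbourhood $O$ of $x$. Suppose that it is finite. Then the stabilizer $H$ of $x$ is finite, and there is $a\in C(X^k)$ with $a(tx)=1_H(t)$ for all $t\in\Gamma$. Let $\pi$ be the representation of $C(X^k)\rtimes_r\Gamma$ on $\ell^2(\Gamma)$ induced from evaluation at $x$. The operator $\pi(a\,|H|^{-1}\sum_{h\in H}\lambda_h)$ is the projection onto $\mathbb C1_H$. So the image of $\pi$ contains all compact operators on the space of right $H$-invariant vectors.

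The projection onto that space lies in the $\mathrm{II}_1$ factor $\lambda(\Gamma)'$. Choose a subprojection $p\in\lambda(\Gamma)'$ whose trace $\tau(p)$ is irrational, and let
\[
\cB=\{b:\pi(b)p=p\pi(b)\}.
\]
This is an intermediate algebra. It contains an element $b$ such that $\pi(b)$ is the projection onto a unit vector $\xi$ in the range of $p$. Since $X^k$ is reflecting, $p$ commutes with $\pi(\bE(b))$, which is multiplication by $|\xi|^2$. Hence $p$ commutes with $1_K$, where $K$ is the non-empty finite set on which $|\xi|$ is maximal. But then the projection $1_Kp$ has irrational rank $|K|\tau(p)$, which is absurd.

The sets $N(x,O)$, for all $k$, $x$ and $O$, form a conjugation invariant filter base. By Lemma \ref{filter} they are plump. A non-zero separation function of $X^k$ with $\nu$ purely atomic is bounded away from $0$ on a translate of some $N(x,O)$, where $x\in X^{2k}$ is an atom of $\nu$. So it is plump.

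Finally, let $X$ be metrizable and tame, so that the closure of $\Gamma$ in $X^X$ is a Fr\'echet--Urysohn space. We have just seen that $\mathrm{id}_X$ is in the closure of the image of $\Gamma\setminus\{e\}$. So there is a \emph{sequence} $t_i\ne e$ with $t_i^{-1}x\to x$ for all $x\in X$. By dominated convergence, Corollary \ref{weak} applies to $C(X^{2k})$. Every separation function of $X^k$ is a matrix coefficient of $C(X^{2k})$, and the proof is complete.
\end{proof}

\appendix
\section{Actions on tori and homogeneous spaces}

Let $\Gamma$ be as in Theorem \ref{homog}, and let $m$ be a symmetric probability measure whose support is a finite generating set of $\Gamma$. Let $\mathbf F$ be the variety of pairs $([v],[\psi])$, where $v\in\bR^d$ and $\psi\in(\bR^d)^*$ are non-zero and $\psi(v)=0$. For $s\in\Gamma$ choose a singular value decomposition $s=k\operatorname{diag}(a_1,\dots,a_d)k'$ with $a_1\ge\dots\ge a_d$, and put $\xi(s)=([ke_1],[e_d^*k^{-1}])\in\mathbf F$. We use two known results.

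\smallskip
\noindent\textbf{(I)} (Guivarc'h--Raugi \cite{GR}, Goldsheid--Margulis \cite{GM}; see also \cite{BQ16}.) If $s$ has law $m^{*n}$ and $n\to\infty$, then $a_1/a_2$ and $a_{d-1}/a_d$ tend to infinity in probability. The law of $\xi(s)$ converges to the unique $m$-stationary measure $\sigma$ on $\mathbf F$, which gives zero mass to proper algebraic subsets.

\smallskip
\noindent\textbf{(II)} (Benoist--Quint \cite{BQ13}.) Let $\Delta$ be a lattice in a real Lie group $G$. Let $m$ be a finitely supported symmetric probability measure on $G$ whose support generates a group $\Gamma$ such that the Zariski closure of $\operatorname{Ad}\Gamma$ is Zariski connected and semisimple with no compact factor. For every $z\in G/\Delta$, the measures $\frac1n\sum_{j<n}m^{*j}*\delta_z$ converge to a probability measure $\nu_z$ with support $\overline{\Gamma z}$.

\begin{lemma}\label{density}
If $S\subseteq\Gamma$ and $\limsup_nm^{*n}(S)>0$, then $S$ is freely plump.
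\end{lemma}

\begin{proof}
Along a subsequence, the images of $m^{*n}|_S$ under $s\mapsto(\xi(s),\xi(s^{-1}))$ converge to a non-zero measure $\rho$ on $\mathbf F\times\mathbf F$. By (I) and the symmetry of $m$, both marginals of $\rho$ are at most $\sigma$. Moreover, every point $([v],[\psi],[v'],[\psi'])$ of the support of $\rho$ is the limit of $(\xi(s),\xi(s^{-1}))$ along a sequence in $S$ for which $a_1/a_2$ and $a_{d-1}/a_d$ tend to infinity. Along such a sequence, in the projective space of $M_d(\bR)$, we have $[s]\to[v\otimes\psi']$ and $[s^{-1}]\to[v'\otimes\psi]$. So if $\psi'(gv')\ne0$, then $[g^s]\to[v\otimes\psi]$. In that case $g^s$ converges to $[v]$ uniformly on compact subsets of $\mathbb P(\bR^d)\setminus\mathbb P(\ker\psi)$.

Let $F\subseteq\Gamma\setminus\{e\}$ be finite and $N\ge1$. No $g\in F$ is scalar, so $\psi'(gv')=0$ defines a proper algebraic subset of $\mathbf F$. By (I) and Fubini's theorem, we can choose $N$ points $([v_j],[\psi_j],[v_j'],[\psi_j'])$ in the support of $\rho$ such that
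\begin{itemize}
\item $\psi_j'(gv_j')\ne0$ for all $g\in F$ and all $j$;
\item $\psi_i(v_j)\ne0$ for $i\ne j$;
\item any $d$ of the functionals $\psi_j$ are linearly independent.
\end{itemize}
Sufficiently small open neighbourhoods $R_j$ of $\mathbb P(\ker\psi_j)$ and $U_j\subseteq R_j$ of $[v_j]$ satisfy conditions (2) and (3) of Lemma \ref{pingpong}. By the first paragraph, there are $s_j\in S$ satisfying condition (1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{homog}]
Statement (II) applies to every point of $X\times X$. If $X=\SL_d(\bR)/\Lambda$, take $G=\SL_d(\bR)^2$ and $\Delta=\Lambda^2$, with $\Gamma$ embedded diagonally. If $X=\mathbb T^d$, take $G=\SL_d(\bR)\ltimes(\bR^d)^2$ and $\Delta=\SL_d(\bZ)\ltimes(\bZ^d)^2$; then $X\times X$ is the closed $\Gamma$-invariant subset $(\bR^d)^2\Delta/\Delta$.

A separation function has the form $c(s)=\int\phi(s^{-1}z)\,d\nu(z)$ with $\phi\in C(X\times X)$ non-negative. Suppose that $c\ne0$. Then the points $z$ whose orbit meets $\{\phi>0\}$ form a set of positive $\nu$-measure, and $\nu_z(\phi)>0$ for each of them. By (II) and dominated convergence,
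\[
\lim_n\frac1n\sum_{j<n}\int c\,dm^{*j}=\int\nu_z(\phi)\,d\nu(z)=:2\delta>0 .
\]
Since $c$ is bounded, $\limsup_nm^{*n}(\{c\ge\delta\})>0$. By Lemma \ref{density}, $c$ is freely plump, and Theorem \ref{main}(b) gives the result.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A} T.~Amrutam, \emph{On intermediate subalgebras of $C^*$-simple group actions}, with an appendix by T.~Amrutam and Y.~Jiang, arXiv preprint, 2018.

\bibitem{AGG} T.~Amrutam, E.~Glasner and Y.~Glasner, \emph{Crossed products of dynamical systems; rigidity vs.\ strong proximality}, arXiv:2404.09803.

\bibitem{AK} T.~Amrutam and M.~Kalantar, \emph{On simplicity of intermediate $C^*$-algebras}, Ergodic Theory Dynam. Systems \textbf{40} (2020).

\bibitem{AKP} T.~Amrutam, M.~Klisse and M.~Pagliero, \emph{Inner $C^*$-selfless groups}, arXiv:2610.40198.

\bibitem{BQ13} Y.~Benoist and J.-F.~Quint, \emph{Stationary measures and invariant subsets of homogeneous spaces (III)}, Ann. of Math. \textbf{178} (2013), 1017--1059.

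\bibitem{BQ16} Y.~Benoist and J.-F.~Quint, \emph{Random walks on reductive groups}, Springer, 2016.

\bibitem{Bow} B.~H.~Bowditch, \emph{Convergence groups and configuration spaces}, in: Geometric group theory down under, de Gruyter, 1999.

\bibitem{BO} N.~P.~Brown and N.~Ozawa, \emph{$C^*$-algebras and finite-dimensional approximations}, Amer. Math. Soc., 2008.

\bibitem{CF} I.~Chifan and Z.~Flood, \emph{Intermediate subalgebras of cross-product von Neumann algebras arising from weakly compact actions}, arXiv:2610.33320.

\bibitem{GM} I.~Ya.~Goldsheid and G.~A.~Margulis, \emph{Lyapunov indices of a product of random matrices}, Russian Math. Surveys \textbf{44} (1989).

\bibitem{GR} Y.~Guivarc'h and A.~Raugi, \emph{Fronti\`ere de Furstenberg, propri\'et\'es de contraction et th\'eor\`emes de convergence}, Z. Wahrsch. Verw. Gebiete \textbf{69} (1985).

\bibitem{HL} C.~Houdayer and C.~Le Bars, \emph{The noncommutative topological factor theorem for rank-one product lattices}, arXiv:2608.07421.

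\bibitem{Ka} I.~Kaplansky, \emph{The structure of certain operator algebras}, Trans. Amer. Math. Soc. \textbf{70} (1951).

\bibitem{Oz} N.~Ozawa, \emph{Weak amenability of hyperbolic groups}, Groups Geom. Dyn. \textbf{2} (2008).

\bibitem{P} R.~T.~Powers, \emph{Simplicity of the $C^*$-algebra associated with the free group on two generators}, Duke Math. J. \textbf{42} (1975).

\bibitem{Si} R.~Sinkhorn, \emph{A relationship between arbitrary positive matrices and doubly stochastic matrices}, Ann. Math. Statist. \textbf{35} (1964).

\bibitem{Suz17} Y.~Suzuki, \emph{Group $C^*$-algebras as decreasing intersection of nuclear $C^*$-algebras}, Amer. J. Math. \textbf{139} (2017).

\bibitem{Suz20} Y.~Suzuki, \emph{Complete descriptions of intermediate operator algebras by intermediate extensions of dynamical systems}, Comm. Math. Phys. \textbf{375} (2020).

\end{thebibliography}

\end{document}
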